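# Consistency and normalization of dLPA^ω: two short proofs and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey's main theorem on dLPA^ω, a classical sequent calculus with dependent types, states that the calculus is consistent and normalizing. We prove consistency of the whole calculus with a direct set-theoretic model. We show that normalization is false as stated: exchanging the two components of the stream used for countable choice allows a typed command to loop. We then prove normalization when corecursive calls are guarded and in tail position. This covers the proofs of countable and dependent choice.

## 1. Introduction

**Previous work.** Herbelin [H] introduced dPA^ω, which proves countable and dependent choice by combining control operators with lazy, memoized streams. He conjectured its normalization.

Miquey [M], with a longer account in [M19], defined the sequent calculus dLPA^ω and stated two results:

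- every typed command normalizes;
- there is no closed proof of ⊥.

His argument extends the realizability method of [MH]. It uses an auxiliary small-step calculus with co-delimited continuations, realizers paired with stores, compatible unions of stores, membership predicates, and closure under observational equivalence. I know of no other proof of either statement. The recent implementation of countable choice by coiteration and control in [ADH] uses a different language.

**What is new.**

> **Theorem A.** There is no closed proof of ⊥ in dLPA^ω.
>
> **Theorem B.** There is a command, typed in the context δ : (0=0)^⊥, that has no normal form.
>
> **Theorem C.** A typed command whose cofixpoints are *tail* (§5) has no infinite reduction sequence.

Theorem A is the consistency statement at full strength. Theorem C is weaker than the normalization statement of [M], and Theorem B shows that some restriction is unavoidable. The tail condition restricts only how a cofixpoint calls itself. It admits the stream body (H n, b(Sn)) of countable choice, whereas Theorem B uses (b(Sn), H n). I do not claim that the condition is necessary.

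The proofs of Theorems A and C are independent, and each rests on one observation.

- The proofs allowed inside formulas cannot apply functions. So a model needs only a truth value for each ∀- or Π-formula, and consistency needs no termination argument.
- A lazy cell behaves as a free variable until it is forced. So reducibility needs no stores.

We use none of the machinery listed above and no lemma of [M], not even subject reduction. We work in ZFC. The only results quoted are the Knaster–Tarski theorem and strong normalization of Gödel's System T [GLT].

Several ideas are borrowed: orthogonality [K], erasure of dependencies [HHP], a substitution presentation of classical call-by-need [A+], and the use of infinite terms with dependent choice, as for bar recursion [T, BBC].

## 2. The calculus

### Syntax and typing

Terms t are those of System T together with wit p. Term values v are variables, numerals and abstractions. The rest of the syntax is:

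```
A ::= ⊤ | ⊥ | t=u | X(t) | A∧A | A∨A | ∃x^T.A | ∀x^T.A | Πa:A.A
    | ν^t_{Xx} A                                  (X positive in A)
p ::= a | refl | ι_i p | (p,p) | (t,p) | λx.p | λa.p | μα.c | μtp.c
    | fix^t_{bx}[p|p] | cofix^t_{bx}[p]
V ::= a | refl | ι_i V | (V,V) | (v,V) | λx.p | λa.p
e ::= α | tp | μ̃a.cτ | f
f ::= [] | μ̃[a₁.c|a₂.c] | μ̃(a₁,a₂).c | μ̃(x,a).c | μ̃=.c | t·e | p·e
c ::= ⟨p‖e⟩
```

A store τ is a list of bindings [a:=V], [α:=e] and *cells* [a:=L]. Here L is a fix or cofix whose index is a value. A *closure* is a pair cτ. We write b t for μβ.⟨b‖t·β⟩, and we count tp as a co-variable.

A context of type A^⊥ *refutes* A. Variables, ∧, ∨, ∃, ∀, λa, μ and μ̃ have the usual sequent rules. Also refl proves t=t, and [] refutes ⊥. The remaining rules use a class of *nef* (negative-elimination-free) proofs, defined below.

- q·e refutes Πa:A.B if q : A and e refutes B[q/a], where q is nef or a is not free in B.
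- wit p : T if p : ∃x^T.A is nef.
- μ̃=.⟨p‖e⟩ refutes t=u if p : A[t] and e refutes A[u].
- fix^t_{bx}[p₀|p_S] : A[t/x] if t : ℕ, p₀ : A[0/x], and x:ℕ, b:A ⊢ p_S : A[Sx/x].
- cofix^t_{bx}[p] : ν^t_{Xx}A if t : T and x:T, b:∀y^T.X(y) ⊢ p : A, with X fresh. This is the form of the rule used in [M, §4].
- *Conversion* is generated by reduction of terms and nef proofs, and by (0=St) ≡ ⊥ ≡ (St=0), (St=Su) ≡ (t=u), and ν^t_{Xx}A ≡ A[t/x][ν^y_{Xx}A/X(y)].
- Judgments carry *dependencies* {pattern | q}. Cuts and the axiom for tp compare formulas after replacing each pattern by its q, when q is nef.
- Stores are typed from left to right, and [a:=q] adds the dependency {a|q}. Under μtp (*dependent mode*), when q is cut against a μ̃-form, each branch receives {its pattern | q}.

### Conventions

Three points are informal in [M]. We fix them as follows.

**Scope.** Binders are lexical, and no reduction step takes a variable out of its scope. The variables bound in μ̃a.cτ are renamed when necessary, as [M, §2.1] prescribes. The call-by-value rules apply only to non-values. We correct evident misprints, such as ⟨V‖a⟩ for ⟨V‖f⟩ in the lookup rule.

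**Nef is hereditary.**

- Variables, refl and all λ-abstractions are nef.
- Injections, pairs, fix and cofix are nef if their immediate subproofs are.
- μα.c, where α may be tp, is nef if c is *nef with exit α*. This means that c cuts a nef proof against α, or against a μ̃-form other than μ̃= whose stored proofs are nef and whose branches are again nef with exit α. The exit occurs nowhere else.

We use the same terminology for the contexts and closures inside such a command.

The printed grammar of [M] is looser. For example, it admits μtp.⟨p‖tp⟩ for every p. That cannot be intended. The usual classical proof p of ∃x.(x=0 ∧ ¬C) ∨ (x=1 ∧ C) is the same for all C, so its witness would be provably both 0 and 1.

**Formulas are well formed.** The *shape* of a formula is the possibly infinite tree obtained by deleting terms, identifying ⊤, ⊥ and equations, and unfolding every ν. A ν that unfolds forever without producing a connective gives a special leaf. Conversion and dependencies preserve shapes.

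Replacing formulas by shapes, and X in the cofix rule by the shape of the ν-formula, gives a simple type system. Term variables carry their types, and the terms inside formulas must be simply typed.

### Reduction

We use a deterministic machine whose stores contain only cells. Unchanged stores are omitted.

```
(μ)      ⟨μα.c‖e⟩ → c[e/α]
(μ̃)      ⟨V‖μ̃a.cτ'⟩τ → c[V/a] τ τ'[V/a]
(β)      ⟨λx.p‖v·e⟩ → ⟨p[v/x]‖e⟩
         ⟨λa.p‖q·e⟩ → ⟨q‖μ̃a.⟨p‖e⟩⟩
(match)  ⟨ι_i V‖μ̃[a₁.c₁|a₂.c₂]⟩ → c_i[V/a_i]
         and likewise for (V₁,V₂), (v,V) and refl
(ς)      ⟨(p₁,p₂)‖e⟩ → ⟨p₁‖μ̃a₁.⟨p₂‖μ̃a₂.⟨(a₁,a₂)‖e⟩⟩⟩
         ⟨ι_i p‖e⟩ → ⟨p‖μ̃a.⟨ι_i a‖e⟩⟩
         and likewise for (v,p)                  (non-values only)
(alloc)  ⟨L‖e⟩τ → ⟨a‖e⟩τ[a:=L]                   (a fresh)
(force)  ⟨a‖f⟩τ[a:=L]τ' → ⟨L↓‖μ̃a.⟨a‖f⟩τ'⟩τ
```

The unfolding L↓ is given by:

```
cofix^v_{bx}[p]↓       = p[v/x][λy.cofix^y_{bx}[p]/b]
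fix^0_{bx}[p₀|p_S]↓    = p₀
fix^{Sn}_{bx}[p₀|p_S]↓ = μα.⟨fix^n_{bx}[p₀|p_S] ‖ μ̃b.⟨p_S[n/x]‖α⟩⟩
```

The machine also makes System T head steps on t in ⟨(t,p)‖e⟩, ⟨λx.p‖t·e⟩, ⟨fix^t…‖e⟩ and ⟨cofix^t…‖e⟩.

Theorems B and C concern the reduction of [M, Fig. 2], which differs from this machine in three ways.

1. It stores values and contexts and looks them up later.
2. It treats ⟨μtp.c‖e⟩ as a delimiter, reducing c in place and exiting when c is ⟨p‖tp⟩. It inserts such a delimiter in the second (β) rule when q is nef.
3. It rewrites wit p to t when ⟨p‖α⟩τ reduces to ⟨(t,q)‖α⟩τ. The store is the same on both sides. We allow any number of steps that leave it unchanged.

**Lemma 1.** There is a translation l ↦ l° from closures of [M] to machine closures such that:

(a) reduction sequences map to reduction sequences, and infinite ones to infinite ones;

(b) if l is normal and contains no wit, μtp or λa, then l° is normal.

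*Proof.* Translate in three stages.

1. If p is a pair (t,q) inside zero or more wrappers μα.⟨·‖α⟩, replace wit p by the redex rec⁰[t°|t°]. Replace every other wit p by an inert constant. Typed terms become terms of System T.
2. Substitute all stored values and contexts, including those in stores under μ̃.
3. Treat tp as an ordinary co-variable, and contract by (μ) the delimiters at the head of the command.

Looking up a value or context, or exiting a delimiter, leaves l° unchanged. Only finitely many such steps occur in a row, because exits remove a delimiter and successive lookups move left in the store.

Every other step gives at least one machine step. Except for wit, this is the corresponding rule above, with e substituted for tp if the step is under a delimiter. Unfolding fix^{Sn} takes four steps.

For wit, note that a nef proof cannot discard its context, and that passing a μ̃-form or a fixpoint changes the store. So the premise can hold only if p is a wrapped pair (t₀,q) with t₀ reducing to t. Then rec⁰[t₀°|t₀°] → t₀° →\* t°, by induction on the derivation of the step.

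For (b), if l° has a redex, then l has the same redex or admits a lookup. ∎

## 3. Consistency

### The model

Interpret types by the full set-theoretic hierarchy over ℕ, and call its elements *objects*. A *tree* is a finite or infinite tree built from nodes ι_i(·), (·,·) and (o,·), with o an object. Its leaves are ∗ and *holes* X⟨o⟩.

An environment ρ assigns objects to term variables, trees to proof variables, and sets of objects to predicate variables. We usually leave ρ implicit.

Terms and nef proofs denote objects and trees, as pure functional programs.

- System T has its usual meaning, and ⟦wit p⟧ = o if ⟦p⟧ = (o,d).
- refl and all λ-proofs denote ∗. Injections and pairs build the corresponding trees.
- fix is primitive recursion. The proof cofix^t_{bx}[p] denotes ⟦p⟧ with x = ⟦t⟧ and b = ∗.
- μα.c denotes the tree that c passes to its exit. Here μ̃-forms are let-bindings or pattern matches, and stores are let-bindings.

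Every reduction of a term or nef closure is an instance of these equations, so it preserves denotations. For (μ) this uses that α is the exit.

At a given shape, write d ≈ d′ if, on descending through the connectives ∧, ∨, ∃, both trees always show the same node, of the kind the connective requires. Nothing is required at atoms, ∀ or Π.

**Lemma 2.** Suppose ρ and ρ′ agree on term variables, and ρ(a) ≈ ρ′(a) at the shape of each a. Then every simply typed term has a denotation, the same in both. Every simply typed nef proof has ≈-related denotations.

*Proof.* Use induction on simple typing. Only wit and the matches for ∧, ∨, ∃ inspect a tree. At those shapes, related trees have the same root, of the right kind, and related subtrees. For rec and fix, add an induction on the number. ∎

Each formula A denotes a set ⟦A⟧ of trees, its *witnesses*.

- ⟦A∧B⟧ = ⟦A⟧×⟦B⟧ and ⟦A∨B⟧ = ι₁⟦A⟧ ∪ ι₂⟦B⟧.
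- ⟦∃x^T.A⟧ = {(o,d) : o of type T, d ∈ ⟦A⟧[x:=o]}.
- The formulas ⊤, ⊥, t=u, ∀x.A and Πa:A.B have the single witness ∗ if true, and none otherwise. Here ∀x.A is true if A has a witness for every x. The formula Πa:A.B is true if B has a witness whenever a is a witness of A.
- X(t) has the single witness X⟨⟦t⟧⟩ if ⟦t⟧ ∈ ρ(X), and none otherwise.
- For ν^t_{Xx}A, put A_P(o) = ⟦A⟧[X:=P, x:=o]. Let P be the greatest fixed point of P ↦ {o : A_P(o) ≠ ∅}. If ⟦t⟧ ∉ P, there is no witness. Otherwise start from X⟨⟦t⟧⟩, replace every hole X⟨o⟩ by some element of A_P(o), and repeat forever. The witnesses are the resulting trees. A hole that is forever replaced by bare X-holes becomes ∗.

A simultaneous induction shows that ⟦A⟧ is monotone in its positive predicate variables and antitone in its negative ones, so P exists. By choice, ν^t_{Xx}A has a witness exactly when ⟦t⟧ ∈ P.

**Lemma 3.** Let C(y) be a formula without X, and let ρ(X) = {o : C(o) has a witness}. To *fill* a tree is to replace each hole X⟨o⟩ by some witness of C(o). Then ⟦A[C/X]⟧ is the set of fillings of elements of ⟦A⟧.

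*Proof.* Use induction on A. Strengthen the statement by allowing the trees assigned to Π-bound variables to be filled when evaluating A[C/X]. Holes occur only at atoms, so by Lemma 2 this changes no term.

The cases of atoms, ∧, ∨ and ∃ are immediate. Every witness has a filling, so a set of witnesses is empty exactly when its set of fillings is. This gives the cases ∀ and Π.

For an inner ν, the same fact shows that both sides use the same set P. Filling X-holes then commutes with replacing the holes of the inner variable. ∎

Taking C(y) = ν^y_{Xx}A shows that a ν-formula and its unfolding have the same witnesses. The arithmetic conversions clearly preserve witnesses too. Hence **convertible formulas have the same witnesses**.

### Soundness

Say that ρ *fits* a judgment if:

- ρ(a) ∈ ⟦A⟧ for each hypothesis a:A;
- the two sides of each dependency {p|q} with q nef have the same denotation.

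Applying the dependencies then preserves witnesses.

A co-variable α : B^⊥ is *false* if ⟦B⟧ = ∅. An *input* of a context refuting A is a witness d of A. If the context is typed in dependent mode against a nef proof q, we also require d = ⟦q⟧.

**Proposition 4.** Let ρ fit a derivable judgment.

(a) Suppose all free co-variables of its subject are false. Then the subject is not a command or closure. If it is a context, it has no input. If it is a term, it denotes an object of its type. If it is a proof p : A, then A has a witness, and ⟦p⟧ is one when p is nef.

(b) Suppose the subject is nef with exit α : B^⊥, and its other free co-variables are false. Then its denotation is a witness of B. For a context, this holds on every input.

*Proof.* Use induction on the derivation. Variables, [], refl, conversion, constructors and the term rules follow directly from the definitions. For λx and λa, apply the induction hypothesis to every object or witness.

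*Cut.* The proof supplies a witness, which is its denotation if it is nef. This is an input of the context. That is contradictory in (a) and gives the conclusion in (b).

*μα.c : A.* If the proof is nef, use (b) for c. Otherwise, if A had no witness, α would be false, contradicting (a) for c.

*μ̃a and the matches for ∧, ∨, ∃.* Bind the pattern to the input. The extended environment fits the selected branch, including any new dependency. Apply the induction hypothesis to that branch.

*Stores.* Extend ρ from left to right. For [a:=p], choose a witness of the type of p, namely ⟦p⟧ if p is nef. For [α:=e], the context e has no input, so α is false.

*q·e and t·e.* Suppose Πa:A.B is true. Take a witness d of A, with d = ⟦q⟧ if q is nef. Then ⟦B⟧[a:=d] = ⟦B[q/a]⟧ is nonempty. So e has an input, a contradiction. The case t·e is the same.

*μ̃=.⟨p‖e⟩.* If t=u is true, then ⟦A[t]⟧ = ⟦A[u]⟧. So p gives e an input, a contradiction.

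*fix.* Use induction on the number ⟦t⟧.

*cofix.* Let X be the set of all objects of type T, and let b be ∗. This fits the premise for every x, so A has a witness for every x. Thus the greatest fixed point P is everything, and ν^t_{Xx}A has a witness.

If p is nef, then moreover ⟦p⟧ ∈ A_P(⟦t⟧). This tree has no X-hole, because X is fresh and denotations create no holes. So it is itself a witness of ν^t_{Xx}A. ∎

Since ⊥ has no witness, **Theorem A follows.** ∎

*Remark.* Before §4, [M] writes f(y)=0 for X(y), where f is a term variable not free in p. That rule is sound too. Taking f constantly 0 and using Lemma 3 shows that P is everything.

For nef p we must also check that ⟦p⟧ reaches no atom f(u)=0. Repeat the induction for terms and nef proofs only, declaring all ∀- and Π-formulas true. Witness sets only grow, so ρ still fits. Now b does not constrain f, and we may take f constantly 1.

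## 4. A typed command with no normal form

Work in the context δ : (0=0)^⊥, and write _ for an unused variable. Put

  N = ∀y^ℕ.⊥,  B = ∃z^ℕ.N,  Σ(t) = ν^t_{Xx}(X(Sx) ∧ B).

Then Σ(t) ≡ Σ(St) ∧ B. So a stream is a pair (tail, head), and a head is a pair (number, continuation). Define:

```
w         = λy.μ_.⟨refl‖δ⟩                          : N
H(x)      = μα.⟨(x, λy.μ_.⟨(y,w)‖α⟩) ‖ α⟩           : B
Z(t)      = cofix^t_{bx}[(b(Sx), H(x))]             : Σ(t)
D(s,t)    = fix^t_{rx}[s | μβ.⟨r‖μ̃(r',h).⟨r'‖β⟩⟩]   : Σ(t), for s : Σ(0)
hd(z,k).c = μ̃(r,h).⟨h‖μ̃(z,k).c⟩                     refutes Σ(t)

P(s,n)    = ⟨D(s,n) ‖ hd(_,k).⟨D(s,Sn) ‖ hd(m,_).⟨k‖m·[]⟩⟩⟩
c₀(s)     = ⟨s ‖ hd(n,_).P(s,n)⟩
Ω         = ⟨Z(0) ‖ μ̃s.c₀(s)⟩
```

The induction formula for D is Σ(x), and hd binds z:ℕ and k:N. The displayed types show that Ω is typed, with either form of the cofix rule.

The program reads the number n in head 0. It then throws the number in head n+1 to the continuation in head n. Each tail is allocated *before* H captures its continuation, so the tail survives the throw.

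**D computes tails.** If U is the n-th tail of a value W, then

  ⟨D(W,n)‖f⟩τ → ⟨d‖f⟩τ[d:=D(W,n)] →\* ⟨U‖f⟩τ.  (1)

We prove the second reduction by induction on n. For n = 0, use (force) and (μ̃). For n+1, the middle closure reduces to

  ⟨r‖μ̃(r′,h).⟨r′‖μ̃d.⟨d‖f⟩⟩⟩τ[r:=D(W,n)].

The induction hypothesis, (match) and (μ̃) finish the reduction.

**The loop.** For values U, define recursively

```
k_j(U)     = λy.μ_.⟨(y,w) ‖ μ̃h.⟨(U,h) ‖ μ̃a.c_j(a)⟩⟩
c_{j+1}(U) = ⟨U ‖ hd(m,_).⟨k_j(U)‖m·[]⟩⟩
```

Let C_j = c_j(a)[a:=Z(j)]. Then Ω →\* C₀. We show that C_j →⁺ C_{j+1}, up to renaming.

*Step 1.* The command c_j(a) forces a. The body allocates the tail and then runs H:

```
C_j →⁺ ⟨H(j) ‖ μ̃h.⟨(a',h) ‖ μ̃a.c_j(a)⟩⟩ [a':=Z(j+1)]
    →⁺ c_j(U_j) [a':=Z(j+1)],      where U_j = (a', (j, k_j(a'))).
```

The remaining steps leave the cell a′ untouched, so we omit it.

*Step 2.* If U has the form (U′,(j,V)), then

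  c_{i+1}(U) →⁺ ⟨k_i(U)‖j·[]⟩ →⁺ c_i((U,(j,w))).

Applying this j times gives c_j(U_j) →\* c₀(W). The head of W carries the number j, and the j-th tail of W is U_j.

*Step 3.* We have c₀(W) →⁺ P(W,j). By (1), D(W,j) yields U_j, so k becomes k_j(a′). Again by (1), D(W,j+1) yields a′. We reach

  ⟨a′‖hd(m,_).⟨k_j(a′)‖m·[]⟩⟩ = c_{j+1}(a′).

Together with its cell, this is C_{j+1}.

Thus Ω° = Ω diverges in the deterministic machine. Neither Ω nor its reducts contain wit, μtp or λa. By Lemma 1, Ω has no normal form in [M]. **This proves Theorem B.** ∎

*The gap in [M].* The cofix case of the adequacy proof ends by asserting that μ̃a.⟨a‖f⟩τ′ lies in the required falsity value because f does. But the hypothesis on f concerns stores in which a is still the unevaluated cofixpoint. The conclusion needs it with a rebound to other values, and f may mention a, as it does in c_j(a).

## 5. Normalization for tail cofixpoints

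For a variable b, the *tail expressions* are

```
G ::= q | b t | ι_i G | (q,G) | (t,G) | μα.⟨q‖F⟩
F ::= μ̃a.⟨G‖α⟩ | μ̃(a₁,a₂).⟨G‖α⟩ | μ̃(x,a).⟨G‖α⟩
    | μ̃[a₁.⟨G₁‖α⟩ | a₂.⟨G₂‖α⟩]
```

Here q and t do not contain b. The last form of G covers the macros let, split, dest and case.

A cofixpoint cofix^t_{bx}[G] is **tail** if G is a tail expression in which every call of b lies under an injection or pair. The proofs q may use control and other fixpoints.

The bodies used in [M] for countable and dependent choice both have this form. They are

  (H n, b(Sn))  and  dest H n as (y,c) in (y,(c, b y)).

By Lemma 1(a) it suffices to prove termination in the machine. We leave the translation ° implicit. *Closed* will mean having no free proof variables or co-variables.

### Candidates

A *frame* is ι_i □, (v,□), or (V,□) with V closed. A *path* φ is a finite composite of frames. We enlarge the syntax by allowing every infinite composite of frames as a closed value, with φ₀φ₁⋯ = φ₀[φ₁⋯]. The machine rules are unchanged.

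Machine steps are preserved by substituting values and contexts for free variables, and by adding cells at the left of the store. By determinism, a closure terminates exactly when its reduct does.

A *candidate* is a set S of closed values such that:

- refl ∈ S;
- an infinite composite φ₀φ₁⋯ is in S whenever, for each n, S contains a value of the form φ₀⋯φ_n[V].

Candidates are closed under arbitrary intersections, so they form a complete lattice. Put

  S^⊥ = {closed e : ⟨V‖e⟩ terminates for all V ∈ S},

  S^⊥⊥ = {closed p : ⟨p‖e⟩ terminates for all e ∈ S^⊥}.

Given candidates for the predicate variables, define |A| as follows, ignoring all terms in A.

```
|⊤| = |⊥| = |t=u| = all closed values
|X(t)|       = the candidate assigned to X
|A∧B|        = {refl} ∪ |A|×|B|
|A∨B|        = {refl} ∪ ι₁|A| ∪ ι₂|B|
|∃x^T.A|     = {refl} ∪ {(v,V) : v:T, V ∈ |A|}
|∀x^T.A|     = {refl} ∪ {λx.p : p[v/x] ∈ |A|^⊥⊥ for all v:T}
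|Πa:A.B|     = {refl} ∪ {λa.p : p[V/a] ∈ |B|^⊥⊥ for all V ∈ |A|}
|ν^t_{Xx}A|  = the greatest candidate S with S = |A|[X:=S]
```

Each clause gives a candidate. For ∧, ∨ and ∃, check the limit condition by removing the first frame. For ∀ and Π it is vacuous. The fixed point exists by positivity.

Conversion and dependencies only change terms, exchange equations with ⊥, or unfold a ν. None of these changes |A|.

### Lazy cells

Let C be a closure that is closed except for a. Call C *S-safe* if C[V/a] terminates for every V ∈ S, or equivalently if μ̃a.C ∈ S^⊥. Write (a:=L; C) for C with the cell [a:=L] added at the far left of its store.

**Lemma 5.** Let S be a candidate, L closed, and C S-safe. If (a:=L; C) diverges, then C reduces to an S-safe closure C′ = ⟨a‖f⟩τ such that ⟨L↓‖μ̃a.C′⟩ diverges.

In particular, L ∈ S^⊥⊥ if L↓ is in S^⊥⊥ or is undefined.

*Proof.* The closure C terminates because C[refl/a] does. Its normal form C′ is still S-safe. The closure (a:=L; C′) diverges, so its next step must force a. That step gives ⟨L↓‖μ̃a.C′⟩.

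For the last assertion, use (alloc) and take C = ⟨a‖e⟩ with e ∈ S^⊥. ∎

### Reducibility

A substitution θ is *good* if it sends each term variable to a term value of its type, each a:A into |A|, and each α:A^⊥ into |A|^⊥.

**Proposition 6.** Suppose all cofixpoints are tail. For every assignment of candidates and every good θ:

- a value V : A has Vθ ∈ |A|;
- a proof p : A has pθ ∈ |A|^⊥⊥;
- a context e refuting A has eθ ∈ |A|^⊥;
- a typed command or closure terminates under θ.

*Proof.* Use induction on the derivation. Dependencies do not affect |A|, so the two modes are treated alike.

A term under evaluation is a typed System T term. It either gets stuck, which ends the run, or reaches a value of its type. So we may assume that such terms are values.

*Variables, values, cuts and conversion.* These follow from the definitions and the inclusion S ⊆ S^⊥⊥.

*μ, μ̃-forms and [].* Against e ∈ |A|^⊥, the proof μα.c steps to a good instance of c. Against V ∈ |A|, a μ̃-form is stuck or steps to a good instance of a branch. The context [] is stuck against every closed value.

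*Stacks.* The command ⟨λa.p‖q·e⟩ steps to ⟨q‖μ̃a.⟨p‖e⟩⟩. This context is in |A|^⊥ by the definition of |Πa:A.B|, so the command terminates. The case t·e is immediate from the definition of |∀x.A|. Against refl both stacks are stuck.

*Constructors.* The two sides of a (ς) rule terminate together. This holds even for values, since the right side then reduces to the left. The right side terminates because each of its μ̃-contexts, from the inside out, is orthogonal to the type of its component.

*Stores.* Proceed from the left. A stored value or context extends θ. For a cell [a:=L] of type A, the rest C of the closure is |A|-safe, and L ∈ |A|^⊥⊥. Hence ⟨L‖μ̃a.C⟩ terminates, and it reduces to (a:=L; C).

*fix.* All instances of the induction formula have the same candidate S. By induction on n, the premises give fix^n↓ ∈ S^⊥⊥, and Lemma 5 gives fix^n ∈ S^⊥⊥. If the index is a variable, the unfolding is undefined and Lemma 5 applies directly.

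*cofix^t_{bx}[G].* Let S = |ν^t_{Xx}A| and assign S to X, so that |A| = S. Write Z(v) for this cofixpoint under θ, with index v.

> **Claim.** Let G′ : B be a tail subexpression of G. Instantiate b by λy.Z(y), and the other variables by a good substitution. Suppose e ∈ |B|^⊥ and ⟨G′‖e⟩ diverges. Then there are a path φ and a value v:T such that φ[S] ⊆ |B| and ⟨φ[a]‖e⟩[a:=Z(v)] diverges. The path is nonempty if all calls in G′ lie under constructors.

We prove the Claim by induction on G′. The main induction hypothesis applies to every subproof q without b, since for q we may send b to refl.

- **q.** This cannot diverge.
- **b t.** Shapes are preserved, so t has type T and B has shape X. Thus B is X(u), possibly under vacuous ν's, and |B| = S. The command reduces to ⟨a‖e⟩[a:=Z(v)] for some v. Take φ empty.
- **(q,G″).** Let q : B₁ and G″ : B₂. Apply (ς). Since q ∈ |B₁|^⊥⊥, its context is not in |B₁|^⊥. So ⟨G″‖μ̃a₂.⟨(V,a₂)‖e⟩⟩ diverges for some V ∈ |B₁|. This new context is in |B₂|^⊥. Induction gives φ and v, and we take the path (V,φ).
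- **ι_i G″ and (t,G″).** Argue in the same way, without having to choose V.
- **μα.⟨q‖F⟩.** The command ⟨q‖F[e/α]⟩ diverges. As above, ⟨V‖F[e/α]⟩ then diverges for some V in the candidate of the type of q. This steps to ⟨G″‖e⟩ for a branch G″, under a good substitution. Apply induction.

This proves the Claim.

Now suppose ⟨Z(v₀)‖e⟩ diverges for some e ∈ S^⊥. Put C₀ = ⟨a‖e⟩. By dependent choice we construct S-safe closures C_n and values v_n such that (a:=Z(v_n); C_n) diverges.

Given C_n and v_n, Lemma 5 yields C_n →\* C′_n with C′_n safe and ⟨Z(v_n)↓‖μ̃a.C′_n⟩ divergent. The Claim then yields a value v_{n+1} and a nonempty path φ_n with φ_n[S] ⊆ S. Set

  C_{n+1} = C′_n[φ_n[a]/a].

This closure is S-safe. One (μ̃) step from the divergent closure in the Claim shows that (a:=Z(v_{n+1}); C_{n+1}) diverges.

Let W_n = φ_nφ_{n+1}⋯. Every φ₀⋯φ_n[refl] is in S, so W₀ ∈ S. On the other hand,

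  C_n[W_n/a] →\* C′_n[W_n/a] = C_{n+1}[W_{n+1}/a].

For n ≥ 1 this takes at least one step, because the proof at the head of C_n is φ_{n−1}[a], whereas the one at the head of C′_n is a. So C₀[W₀/a] diverges, contradicting the safety of C₀. Hence Z(v₀) ∈ S^⊥⊥. ∎

Finally, let c be a typed command whose cofixpoints are tail. Send its term variables to themselves, its proof variables to refl, and its co-variables to []. This substitution is good, so the resulting instance of c° terminates. Substitution preserves steps, so c° terminates too. Lemma 1(a) now gives **Theorem C.** ∎
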